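\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\To}{\longrightarrow}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{The invariance threshold for twisted symmetric plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $X$ be a canonically polarized manifold, that is, a smooth complex projective variety with $K_X$ ample. For integers $m,k\geq 0$ put
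$$q_{m,k}(X)=h^0\big(X,\,S^m\Omega_X\otimes K_X^{\otimes k}\big).$$
By a family we mean a smooth projective family of such manifolds over an irreducible base. A rational number $\alpha\geq 0$ will be called \emph{invariant in dimension $n$} if $q_{m,m\alpha}$ is constant in every family of $n$-folds, for every $m\geq 1$ such that $m\alpha$ is an integer. We write $\beta_n$ for the infimum of these numbers.

Bogomolov and De Oliveira \cite[\S 2]{BO} asked whether some $\alpha$ is invariant for all families, and what the infimum of the invariant numbers is. They gave a first estimate for surfaces. We determine the exact value in that case.

\begin{thm}\label{main}
We have $\beta_2=4$. More precisely:
\begin{description}
\item[(i)] if $m\geq 1$ and $k\geq 4m+10$, the number $q_{m,k}(X)$ of a canonically polarized surface depends only on $m$, $k$, $K_X^2$ and $c_2(X)$;
\item[(ii)] no rational number $\alpha$ with $0\leq\alpha<4$ is invariant in dimension $2$.
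\end{description}
\end{thm}

\noindent We also prove that $\beta_n\geq\lfloor (n+3)/2\rfloor$ for $n\geq 3$ (Theorem \ref{high}). Hence no $\alpha$ is invariant in all dimensions.

The numbers $q_{0,k}$ are the plurigenera, which are constant in all smooth projective families by Siu's theorem \cite{Siu}. The untwisted numbers $q_{m,0}$ can jump \cite{BO}, and Brotbek \cite{Br} showed that this already happens for $m=2$ and complete intersection surfaces. The problem is to find how much canonical twisting restores invariance.

\vspace{1\baselineskip}

The proof is organized around the least number $\nu(X)$ such that $\Omega_X$ twisted by $\nu(X)K_X$ is nef. It has three steps.

\begin{description}
\item[(1)] We prove the sharp bound $\nu(X)\leq 4$ for all canonically polarized surfaces except those with $K_X^2=1$ and $p_g=2$. To do so we count the zeros of a twisted $1$-form along a curve violating the bound. A vanishing theorem then gives (i) for all but the excepted surfaces.
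\item[(2)] The excepted surfaces have $\nu(X)=5$, so the vanishing theorem does not apply. We compute the relevant cohomology on a thickening of a single curve and find that it does not depend on the surface.
\item[(3)] We show that a jump of $\nu$ in a family forces a jump of $q_{m,m\alpha}$, and we exhibit jumps of $\nu$ across every $\alpha\in(0,4)$.
\end{description}

\section{Preliminaries}

Until the last section, $X$ is a canonically polarized surface. We write $K=K_X$, $\Omega=\Omega_X$, $c_2=c_2(X)$, $\chi=\chi(\OO_X)$, and $\FF(k)=\FF\otimes K^{\otimes k}$. Thus $S^m\Omega(k)$ means $(S^m\Omega)\otimes K^{\otimes k}$. We use the standard relations \cite[Chap.~VII]{BHPV}
\begin{equation}\label{noether}
12\chi=K^2+c_2,\qquad 1\leq\chi\leq p_g+1\leq \tfrac12K^2+3,\qquad h^0(2K)=K^2+\chi\geq 2,
\end{equation}
and the following results.

\begin{thm}[Xiao \cite{X}, Horikawa \cite{H1,H2}]\label{class}
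\leavevmode
\begin{description}
\item[(a)] The bicanonical map of $X$ is generically finite, unless $K^2=1$ and $p_g=0$.
\item[(b)] If $K^2=2$ and $p_g=3$, the canonical map is generically finite onto $\PP^2$.
\item[(c)] If $K^2=1$ and $p_g=2$, then $X$ is a hypersurface $w^2=F(x_0,x_1,z)$ of degree $10$ in $\PP(1,1,2,5)$, with $F$ monic of degree $5$ in $z$, and $K=\OO(1)$.
\end{description}
\end{thm}

\noindent We call the surfaces in (c) \emph{exceptional}. By (\ref{noether}), they are exactly those with $(K^2,c_2)=(1,35)$.

\vspace{1\baselineskip}

Let $P=\PP(\Omega)$ be the bundle of one-dimensional quotients of $\Omega$, and let $\xi$ be its tautological class. We omit pull-backs of divisors from the notation. For $m\geq0$ we have $H^i(P,m\xi+kK)=H^i(X,S^m\Omega(k))$. Moreover
\begin{equation}\label{onP}
K_P=-2\xi+2K,\qquad (\xi+\alpha K)^3=(3\alpha^2+3\alpha+1)K^2-c_2 .
\end{equation}
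We set $\nu(X)=\inf\{\alpha:\xi+\alpha K \text{ is nef}\}$.

Let $C\subset X$ be an irreducible curve with normalization $\varphi:\widetilde C\to X$, and let $a(C)$ be the largest degree of a line subbundle of $\varphi^*T_X$. A $\QQ$-twisted bundle on a smooth complex curve is nef if and only if all its quotient bundles have nonnegative degree \cite[\S6.4]{L}. Hence, for $\alpha\geq 0$,
\begin{equation}\label{crit}
\nu(X)\leq\alpha\quad\Longleftrightarrow\quad a(C)\leq\alpha\,K\cdot C\ \text{ for every irreducible curve } C .
\end{equation}

\begin{rem}\label{easy}
Two consequences of (\ref{crit}) will serve to compute examples.
\begin{description}
\item[(a)] Suppose that $\Omega(j)$ is generated by global sections outside a finite union of smooth curves $R_i\in|r_iK|$. Then $\nu(X)\leq\max_i\{j,r_i\}$. Indeed, $a(C)\leq j\,K\cdot C$ if $C$ is not one of the $R_i$, and the normal sequence gives $a(R_i)\leq R_i^2=r_i\,K\cdot R_i$.
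\item[(b)] If a nontrivial involution fixes a smooth curve $R\in|rK|$ pointwise, then the normal sequence of $R$ splits. So $\nu(X)\geq r$.
\end{description}
\end{rem}

Since $X$ carries a K\"ahler--Einstein metric, $\Omega$ is slope semistable with respect to $K$ (see \cite[Chap.~V]{Ko}). This has the following consequence.

\begin{lem}\label{mono}
There is an integer $r\geq1$ such that, whenever $m\geq 0$ and $\frac m2+k>1$,
$$h^1(S^m\Omega(k))\geq h^1(S^m\Omega(k+r))\qquad\text{and}\qquad h^2(S^m\Omega(k))=0 .$$
\end{lem}

\pf{Lemma \ref{mono}}
By the Mehta--Ramanathan theorem \cite{MR}, $\Omega|_H$ is semistable for some smooth curve $H\in|rK|$. Then $S^m\Omega(k+r)|_H$ is semistable, and its slope $(\frac m2+k+r)K\cdot H$ exceeds $\deg K_H=(r+1)K\cdot H$. So it has no $H^1$. Therefore $H^i(S^m\Omega(k))\to H^i(S^m\Omega(k+r))$ is surjective for $i=1$ and injective for $i=2$. The vanishing of $H^2$ follows by iteration and Serre's theorem. \fin

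For a divisor $L$ on a projective $n$-fold, put $\widehat h^i(L)=\limsup_m n!\,h^i(mL)/m^n$. This function is homogeneous of degree $n$ \cite{Ku}. It thus extends to $\QQ$-divisors, and it can be computed along the multiples of any fixed positive integer.

\begin{thm}[de Fernex--K\"uronya--Lazarsfeld \cite{dFKL}]\label{dfkl}
Let $L$ and $A$ be $\QQ$-divisors on a smooth projective variety, with $A$ ample and $L$ not ample. Then there are arbitrarily small rational $t>0$ such that $\widehat h^i(L-tA)>0$ for some $i>0$.
\end{thm}

\section{Proof of the invariance statement}

Part (i) of Theorem \ref{main} rests on two propositions. The first is an optimal positivity statement for the cotangent bundle.

\begin{prop}\label{nef}
If $X$ is not exceptional, then $\Omega\otimes K^{\otimes 4}$ is nef.
\end{prop}

\pf{Proposition \ref{nef}}
Suppose not. By (\ref{crit}) there are an irreducible curve $C$ and a line subbundle $A\subset\varphi^*T_X$ such that
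$$a:=\deg A\geq 4d+1,\qquad\text{where } d:=K\cdot C .$$
For $j\leq 4$ the bundle $A^{-1}\otimes\varphi^*K^{\otimes j}$ has negative degree. Hence
\begin{equation}\label{kill}
\text{every section of $\Omega(j)$ with $j\leq 4$ vanishes on $A$.}
\end{equation}

\medskip\noindent\textbf{Step 1: the curve has large degree.}
Let $g$ be the genus of $\widetilde C$, let $\delta=p_a(C)-g$, and let $r$ be the number of zeros of $d\varphi$, counted with multiplicity. A branch of multiplicity $\mu$ contributes $\mu-1$ to $r$ and at least $\mu(\mu-1)/2$ to $\delta$, so $r\leq\delta$. The saturation $T'$ of $T_{\widetilde C}$ in $\varphi^*T_X$ has degree $2-2g+r$. By adjunction, the quotient $\varphi^*T_X/T'$ has degree $C^2-2\delta-r$.

If $A\neq T'$, then $A$ maps nontrivially to this quotient, and
\begin{equation}\label{normal}
a+2\delta\leq C^2 .
\end{equation}
If $A=T'$, then $a\leq 2+p_a(C)=3+\frac12(C^2+d)$, so $C^2\geq 7d-4$. The Hodge inequality $K^2\,C^2\leq d^2$ then excludes $d=1$. In both cases $C^2>4d$, and the Hodge inequality gives
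$$v:=d/K^2>4 .$$

In particular $C$ lies in no bicanonical divisor. Choose independent sections $s_0,s_1\in H^0(2K)$ and put
$$\omega=s_0\,ds_1-s_1\,ds_0\in H^0(\Omega(4)).$$
The function $s_1/s_0$ is not constant on $C$, so $\omega$ does not vanish identically on $T'$. By (\ref{kill}) we get $A\neq T'$. Thus (\ref{normal}) holds.

\medskip\noindent\textbf{Step 2: counting the zeros of $\omega$.}
The argument is a variant, allowing for the singularities of $C$, of the Chern class count in Bogomolov's restriction theorem \cite{Bo}. Let $G$ be the divisorial part of the zero scheme of $\omega$, and put $D=4K-G$. Then $\omega$ defines a section of $\Omega\otimes\OO(D)$ whose zero scheme $Z$ is a finite local complete intersection, of length
$$\ell=c_2+K\cdot D+D^2 .$$
On $\widetilde C$ this section is nonzero. It takes values in $A^\perp\otimes\varphi^*\OO(D)$, where the annihilator $A^\perp\subset\varphi^*\Omega$ is a line subbundle of degree $a+d$. Hence the scheme $\varphi^{-1}(Z)$ has length $a+d+D\cdot C$.

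Blow up points successively until the ideal of $Z$ becomes invertible and the strict transform of $C$ becomes smooth. Let $E_i$ be the total transforms of the exceptional curves. Write the pulled-back ideal as $\OO(-\sum n_iE_i)$ and the strict transform as $C-\sum m_iE_i$. Then
$$\text{length}\,\varphi^{-1}(Z)=\sum n_im_i,\qquad \ell=\sum n_i^2,\qquad \delta=\sum\tfrac12m_i(m_i-1).$$
The second equality holds because the length of a finite complete intersection equals its Samuel multiplicity. For any real $\lambda\geq1$ we have
$$n_im_i\leq\lambda n_i^2+\frac{m_i(m_i-1)}{2\lambda}.$$
This is clear if $m_i\leq1$. Otherwise it follows from $m_i(m_i-1)/2\geq m_i^2/4$. Summing over $i$ and using (\ref{normal}), we obtain
\begin{equation}\label{count}
a+d+D\cdot C\leq\lambda\,(c_2+K\cdot D+D^2)+\frac{C^2-a}{2\lambda}.
\end{equation}

Write $D\equiv uK+D_0$ and $C\equiv vK+C_0$, with $D_0$ and $C_0$ orthogonal to $K$. Since $G$ is effective and $\OO(-D)$ is a subsheaf of the semistable bundle $\Omega$, we have
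$$-\tfrac12\leq u\leq 4 .$$
By the Hodge index theorem,
$$\lambda D_0^2-D_0\cdot C_0+\frac{C_0^2}{2\lambda}=\lambda\Big(D_0-\frac{C_0}{2\lambda}\Big)^2+\frac{C_0^2}{4\lambda}\leq0 .$$
We may therefore drop $D_0$ and $C_0$ from (\ref{count}). Put $\gamma=c_2/K^2$, divide by $K^2$, and use $a\geq4d+1$. For every $\lambda\geq 1$ we get
\begin{equation}\label{key}
\Big(1+\frac1{2\lambda}\Big)\Big(4v+\frac1{K^2}\Big)+(1+u)v\ \leq\ \lambda(\gamma+u+u^2)+\frac{v^2}{2\lambda}.
\end{equation}
If $K^2=1$, then $u$ and $v$ are integers, so $0\leq u\leq4$ and $v\geq5$.

\medskip\noindent\textbf{Step 3: the case $K^2=1$, $p_g=0$.}
Here $\gamma=11$. Take $\lambda=v/5\geq1$ in (\ref{key}). The left side exceeds $(5+u)v$, so
$$5+u<\tfrac15(11+u+u^2)+\tfrac52 .$$
This says $\frac32+u(4-u)<0$, which is false for $0\leq u\leq 4$.

\medskip\noindent\textbf{Step 4: the remaining cases.}
By Theorem \ref{class}(a) there are $t_0,t_1,t_2\in H^0(2K)$ with $t_1/t_0$ and $t_2/t_0$ algebraically independent. The determinant of their $1$-jets is a nonzero section $J\in H^0(7K)$, and
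$$(t_0\,dt_1-t_1\,dt_0)\wedge(t_0\,dt_2-t_2\,dt_0)=t_0J .$$
By (\ref{kill}) the left side vanishes along $C$, while $t_0$ does not. So $J$ vanishes along $C$, and $v\leq7$.

With $\lambda=1$, inequality (\ref{key}) reads
$$\gamma\geq\Phi(u,v)+\frac3{2K^2},\qquad\text{where }\ \Phi(u,v)=7v-\tfrac12v^2+u(v-1-u).$$
The function $\Phi$ is concave, so its minimum on a rectangle is attained at a corner. This gives the following values.
$$\begin{array}{c|c|c}
 & \text{range of }(u,v) & \min\Phi\\ \hline
K^2\geq3 & [-1/2,\,4]\times[4,\,7] & 16\\
K^2=2 & [-1/2,\,4]\times[9/2,\,7] & 155/8\\
K^2=1 & [0,\,4]\times[5,\,7] & 45/2
\end{array}$$

If $K^2\geq 3$, we get $\gamma>16$. But (\ref{noether}) gives $\gamma\leq15$ for $K^2=3$, and $\gamma\leq5+36/K^2\leq14$ for $K^2\geq4$.

If $K^2=2$, we get $c_2>38$, so $\chi=4$ and $p_g=3$. By Theorem \ref{class}(b) we can repeat the argument at the start of this step with a basis $t_0,t_1,t_2$ of $H^0(K)$. Now $J\in H^0(4K)$, so $v\leq4$. This contradicts Step 1.

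If $K^2=1$, we get $c_2\geq24$. Then $\chi=3$ and $X$ is exceptional, contrary to our assumption. \fin

The second proposition deals with the surfaces left aside.

\begin{prop}\label{exc}
If $m\geq1$ and $k\geq4m+10$, then $q_{m,k}$ takes the same value on all exceptional surfaces.
\end{prop}

\pf{Proposition \ref{exc}}
We use the equation $w^2=F(x_0,x_1,z)$ of Theorem \ref{class}(c). The curve $R=\{w=0\}$ is fixed by the involution $w\mapsto-w$. It is smooth and connected, and $K_R=\OO_R(6)$. It misses the base point $p$ of $|K|$, at which $x_0,x_1$ give local coordinates because $K^2=1$.

\medskip\noindent\textbf{Step 1: reduction to a thickened curve.}
Let $\omega=x_0\,dx_1-x_1\,dx_0\in H^0(\Omega(2))$. On the open set $\{x_c\neq0\}$, $c=0,1$, define sections of $\Omega(2)$ and $\Omega(5)$ by
$$\eta_c=dz-2z\,\frac{dx_c}{x_c},\qquad\theta_c=dw-5w\,\frac{dx_c}{x_c}.$$
They satisfy
\begin{equation}\label{glue}
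\eta_0-\eta_1=\frac{2z}{x_0x_1}\,\omega,\qquad\theta_0-\theta_1=\frac{5w}{x_0x_1}\,\omega .
\end{equation}
We view all these forms as sections of line bundles on $P$. In the chart $x_0=1$ we have $\omega=dx_1$, $\eta_0=dz$ and $\theta_0=dw$, with the relation $2w\,dw=dF$. The other chart is similar. So the equations $\omega=\eta_c=0$ define scheme-theoretically a curve $\Gamma\subset P$ which maps isomorphically onto $R$. Let $\II$ be its ideal; it contains $w$.

The $\theta_c$ generate $\OO(\xi+5K)$ near $\Gamma$ and agree on $\Gamma$. Thus $\OO(\xi+5K)|_\Gamma$ is trivial. The rank two bundle $U=\II/\II^2\otimes\OO(\xi+2K)$ on $R$ has local frames $(\omega,\eta_c)$. By (\ref{glue}) it is an extension
$$0\To\OO_R\stackrel{\omega}{\To}U\To\OO_R\To0 .$$
In particular $U$ is nef and self-dual, and $\II/\II^2=U(3)$. For $L=m\xi+kK$ it follows that
\begin{equation}\label{gr}
\II^iL/\II^{i+1}L=S^iU(n_i),\qquad n_i=k-5m+3i .
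\end{equation}

Let $\widetilde P$ be the blow-up of $P$ along $\Gamma$, with exceptional divisor $E=\PP(U)$. The global sections $x_c\omega$ and $x_c\eta_c$ generate $\II\otimes\OO(\xi+3K)$. This is also true over $p$, where $x_c\eta_c=-2z\,dx_c$. So $H=\xi+3K-E$ is base point free. Put
$$M_1=\xi+5K=H+E+2K,\qquad M_2=3\xi+9K-2E=3H+E .$$
Both classes are nonnegative on curves not contained in $E$. On $E$ the first is trivial and the second is $\OO_{\PP(U)}(2)$. Hence both are nef.

Take $j=\lfloor(2m+1)/3\rfloor$. Since $K_{\widetilde P}=-2\xi+2K+E$, we have
$$L-jE-K_{\widetilde P}=\frac{2m+1-3j}{2}\,M_1+\frac{j+1}2\,M_2+(k-5m+3j-9)K .$$
The coefficients are nonnegative, and the last one is at least $k-3m-10>0$. The class is therefore nef. It is big, because its cube is at least its product with $K^2$, which is $(m+2)K^2$. By the Kawamata--Viehweg theorem, $\II^jL$ has no higher cohomology on $P$. Consequently
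\begin{equation}\label{red}
q_{m,k}(X)=\chi(S^m\Omega(k))+h^1(L/\II^jL).
\end{equation}

\medskip\noindent\textbf{Step 2: cohomology of the graded pieces.}
We claim that $h^0(S^iU(n))$ and $h^1(S^iU(n))$ do not depend on $F$, and that $h^0(S^iU)=1$. A similar computation occurs in Hitchin's study of spectral curves of monopoles \cite{Hi}.

Let $\rho=[x_0:x_1]:R\to\PP^1$, so that $\rho_*\OO_R=\bigoplus_{l=0}^4\OO(-2l)\,z^l$. Over $\{x_c\neq0\}$ we have
$$\rho_*S^iU=\bigoplus_{0\leq l\leq4,\ 0\leq b\leq i}\OO(-2l)\;z^l\,\omega^{i-b}\,\eta_c^{\,b}.$$
Let $\FF_h$ be the sum of the terms with $l+b\leq h$. The substitution (\ref{glue}) preserves $l+b$, and reduction of $z^5$ modulo $F$ lowers it. So $\FF_h$ is a well defined subbundle of $\rho_*S^iU$. The transition matrix of $\FF_3$ does not involve $F$.

For $0\leq h\leq i+4$, the quotient $\FF_h/\FF_{h-1}$ has one summand $\OO(-2l)\,e_l$ in each chart for each $l$ between $l_0=\max(0,h-i)$ and $l_1=\min(4,h)$. Its transition matrix is $\exp(N/x_0x_1)$, where
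$$Ne_l=2(h-l)\,e_{l+1}\quad(l<l_1),\qquad Ne_{l_1}=0 .$$
The constants $2(h-l)$ are nonzero. After rescaling the $e_l$, this is the transition matrix of $S^{l_1-l_0}V\otimes\OO(-2l_0)$, where $V=\OO(-1)^{\oplus2}$ is the nonsplit extension of $\OO$ by $\OO(-2)$. Hence
$$\FF_h/\FF_{h-1}\simeq\OO(-l_0-l_1)^{\oplus(l_1-l_0+1)} .$$

For $h\geq1$ this bundle has no sections, so $H^0(S^iU)=\CC\,\omega^i$. For $h\geq4$ and $n\leq3$ its twist by $\OO(n)$ has no sections. Thus, for $n\leq3$, the number $h^0(S^iU(n))=h^0(\FF_3\otimes\OO(n))$ is independent of $F$. For $n\geq3$, Serre duality gives $h^1(S^iU(n))=h^0(S^iU(6-n))$. The claim now follows from Riemann--Roch.

\medskip\noindent\textbf{Step 3: the connecting maps vanish.}
We show that every section of $\II^iL/\II^{i+1}L$ lifts to $\II^iL/\II^{i'}L$ for all $i'>i$. Note that $H^0(S^iU(n))=0$ for $n<0$, and $H^1(S^iU(n))=0$ for $n>6$.

Suppose $n_i\geq1$. The involution fixes $\Gamma$ pointwise and acts by $-1$ on $\II/\II^2$, as one sees on the generators $\omega/\theta_c$ and $\eta_c/\theta_c$. So it acts with opposite signs on two consecutive pieces (\ref{gr}). Taking eigenspaces, we see that every section lifts modulo $\II^{i+2}$. All later obstruction groups vanish, since $n_{i+2}\geq7$.

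Suppose $n_i=0$. By Step 2 we only need to lift $\omega^i$. Consider the local lifts $\omega^i\theta_c^{m-i}$. By (\ref{glue}) their difference is divisible by $\omega^{i+1}w$, so they agree modulo $\II^{i+2}$. For the same reason, the obstruction to lifting modulo $\II^{i+3}$ lies in the kernel of the surjection
$$H^1(S^{i+2}U(6))\To H^1(\OO_R(6))$$
given by reduction modulo $\omega$. By Serre duality and Step 2, both spaces have dimension one. So this obstruction vanishes. The later ones vanish because $n_{i+3}=9$.

It follows that $h^1(L/\II^jL)=\sum_{0\leq i<j}h^1(S^iU(n_i))$. By Step 2 and (\ref{red}), $q_{m,k}(X)$ is independent of $F$. \fin

\begin{rem}
On an exceptional surface, $\Omega(3)$ is generated by global sections outside $R\in|5K|$. Remark \ref{easy} gives $\nu(X)=5$. Together with Proposition \ref{nef}, this shows that $\Omega\otimes K^{\otimes5}$ is nef on every canonically polarized surface, and that $5$ is optimal.
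\end{rem}

\pf{Theorem \ref{main}(i)}
If $(K^2,c_2)=(1,35)$, apply Proposition \ref{exc}. Otherwise $\xi+4K$ is nef by Proposition \ref{nef}. It is also big, since $(\xi+4K)^3=61K^2-c_2>0$ by (\ref{noether}) and (\ref{onP}). We have
$$m\xi+kK=K_P+(m+2)(\xi+4K)+(k-4m-10)K .$$
The Kawamata--Viehweg theorem gives $q_{m,k}(X)=\chi(S^m\Omega(k))$. By Riemann--Roch this depends only on $m$, $k$, $K^2$ and $c_2$. \fin

\section{Sharpness results}

The next proposition reduces part (ii) to finding families in which $\nu$ varies.

\begin{prop}\label{jump}
Let $X'$ and $X''$ be canonically polarized surfaces in the same family, and let $\alpha\geq0$ be rational with $\nu(X')\leq\alpha<\nu(X'')$. Then $q_{m,m\alpha}(X'')>q_{m,m\alpha}(X')$ for infinitely many $m$.
\end{prop}

\pf{Proposition \ref{jump}}
We work first on $X''$. Choose a rational $\alpha_1$ with $\alpha<\alpha_1<\nu(X'')$, and an integer $b$ such that $\xi+bK$ is ample. Apply Theorem \ref{dfkl} to $\xi+\alpha_1K$ and $\xi+bK$. By homogeneity, we get a rational $\alpha_2>\alpha$ with $\widehat h^i(\xi+\alpha_2K)>0$ for some $i>0$. Lemma \ref{mono} shows that $i=1$, and also that
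$$h^1(S^m\Omega(m\alpha))\geq h^1(S^m\Omega(m\alpha_2))$$
for all sufficiently divisible $m$. Hence $\widehat h^1(\xi+\alpha K)>0$ on $X''$.

On $X'$ the class $\xi+\alpha K$ is nef, so $h^1(S^m\Omega(m\alpha))=O(m^2)$ by \cite[Thm.~1.4.40]{L}. The Euler characteristics on the two surfaces are equal, and $h^2$ vanishes on both for $m\geq3$. The result follows. \fin

\pf{Theorem \ref{main}(ii)}
The case $\alpha=0$ is Brotbek's result \cite[Prop.~3.6]{Br}: for $e\geq5$, the number $q_{2,0}$ is not constant on the smooth complete intersections of bidegree $(e,e)$ in $\PP^4$. For $0<\alpha<4$ we construct surfaces $X'$ and $X''$ as in Proposition \ref{jump}.

\medskip\noindent\textbf{Case 1: $0<\alpha<2$.}
Choose an integer $e\geq1$ with $1/e\leq\alpha<2/e$, and put $N=e+5$. Consider the family of smooth complete intersections of $N-2$ quadrics in $\PP^N$. They have $K=\OO(e)$.

Containing a given line imposes $3(N-2)$ conditions, and this exceeds the dimension $2(N-1)$ of the Grassmannian. So a general member $X'$ contains no line. As in \cite{BO}, each quadric $Q$ through $X'$ defines a section of $S^2(\Omega\otimes\OO(1))$. Its value on a vector $y$ tangent to the affine cone at $x$ is $Q(y)$, which depends only on $y$ modulo $x$. A common zero of these sections on $P$ would give a line in $X'$. Thus $\nu(X')\leq1/e$.

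Let $X''$ be cut out by $N-2$ general quadrics through a line $\Lambda$. It is smooth off $\Lambda$ by Bertini's theorem. It is smooth along $\Lambda$ because $N-2$ general sections of $N^*_\Lambda\otimes\OO(2)=\OO_\Lambda(1)^{\oplus(N-1)}$ are everywhere independent. Since $a(\Lambda)\geq2$, we have $\nu(X'')\geq2/e$.

\medskip
The other two cases use weighted complete intersections. Call a pair of equations \emph{admissible} if, outside the origin, they cut out a smooth cone of codimension two on which $\CC^*$ acts freely. For fixed weights and degrees this is a Zariski open condition, so the resulting surfaces form a single family. In both cases adjunction gives $K=\OO(1)$.

\medskip\noindent\textbf{Case 2: $2\leq\alpha<3$.}
We take degrees $(3,6)$ in $\PP(1,1,1,2,3)$, with coordinates $x_0,x_1,x_2,z,w$. For a general sextic $G(x_0,x_1,x_2)$ put
$$X'=\{w=0,\ w^2=z^3+G\},\qquad X''=\{x_0z=x_1^3+x_2^3,\ w^2=z^3+G\}.$$
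Both pairs are admissible. For $X''$, note that the cone $x_0z=x_1^3+x_2^3$ in $\CC^4$ is smooth off the origin, and that $z^3+G$ cuts a smooth divisor on this punctured cone by Bertini's theorem.

The surface $X'$ is a cyclic triple cover of $\PP^2$. The forms $x_i\,dx_j-x_j\,dx_i$ generate $\Omega(2)$ outside the smooth curve $\{z=0\}\in|2K|$. On $X''$ the involution $w\mapsto-w$ fixes the smooth curve $\{w=0\}\in|3K|$. By Remark \ref{easy}, $\nu(X')\leq2$ and $\nu(X'')\geq3$.

\medskip\noindent\textbf{Case 3: $3\leq\alpha<4$.}
We take degrees $(6,6)$ in $\PP(1,2,2,3,3)$, with coordinates $x,y_1,y_2,z_1,z_2$. These are the surfaces with $K^2=p_g=1$ described by Catanese \cite{Ca}.

Define $X'$ by $z_i^2=F_i(x^2,y_1,y_2)$ for $i=1,2$, where $F_1,F_2$ are general cubic forms. The two cubics and the coordinate line have simple normal crossings in the plane. So the pair is admissible, and the curves $\{x=0\}\in|K|$ and $\{z_i=0\}\in|3K|$ are smooth. Outside these curves the forms $x\,dy_i-2y_i\,dx$ generate $\Omega(3)$. Hence $\nu(X')\leq3$.

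Define $X''$ by $z_i^2=y_i^3+x\,G_i$ for $i=1,2$, where $G_1,G_2$ are general forms of weighted degree $5$. The cone is smooth where $x\neq0$, by Bertini's theorem. Where $x=0$, the Jacobian matrix can drop rank only if $y_i=z_i=G_i=0$ for some $i$, say $i=1$. But at a nonzero point with $x=y_1=z_1=0$ we have $y_2z_2\neq0$, and $G_1$ is a nonzero multiple of $y_2z_2$ there. The action of $\CC^*$ is free, because a nonzero point with $x=0$ has $y_iz_i\neq0$ for some $i$. So the pair is admissible.

The canonical curve $C=\{x=0\}$ of $X''$ has $K\cdot C=1$. Its normalization is the map
$$\PP^1\ni[u_1:u_2]\longmapsto[0:u_1^2:u_2^2:u_1^3:u_2^3],$$
whose differential vanishes at $u_1=0$ and at $u_2=0$. The saturation of $T_{\PP^1}$ therefore has degree $4$, and $\nu(X'')\geq4$. \fin

To finish the proof of Theorem \ref{main}, note that (ii) gives $\beta_2\geq4$. Conversely, let $\alpha=4+10/s$, with $s\geq1$ prime to $10$. If $m\geq 1$ and $m\alpha$ is an integer, then $s$ divides $m$, so $m\alpha\geq4m+10$. Chern numbers are constant in families, so $\alpha$ is invariant by (i). Letting $s\to\infty$ gives $\beta_2=4$.

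\section{Comparison with the higher dimensional case}

A number which is not invariant in dimension $n$ is not invariant in dimension $n+1$ either. To see this, multiply a family in which $q_{m,k}$ jumps by a fixed curve $Y$ of genus two. Then
$$q_{m,k}(X\times Y)=\sum_{i=0}^m q_{i,k}(X)\,q_{m-i,k}(Y).$$
Each term is upper semicontinuous in the family, and the term $i=m$ is not constant. So the sum is not constant. In fact the threshold tends to infinity with the dimension.

\begin{thm}\label{high}
Let $e\geq3$ and $n=2e-3$. There is a family $(X_t)$ of canonically polarized $n$-folds over a disc with the following property. For every rational $\alpha$ with $2\leq\alpha<e$, and every large $m$ such that $m\alpha$ is an integer,
$$q_{m,m\alpha}(X_0)>q_{m,m\alpha}(X_t)\qquad(t\neq0).$$
Consequently $\beta_n\geq\lfloor(n+3)/2\rfloor$ for every $n\geq3$.
\end{thm}

\pf{Theorem \ref{high}}
We use Mori's degeneration of hypersurfaces to double covers \cite{Mo}. Let $F$ and $G$ be general forms of degrees $2e$ and $e$ in $x=(x_0,\dots,x_{n+1})$. For small $t$ put
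$$X_t=\{tw=G(x),\ w^2=F(x)\}\subset\PP(1,\dots,1,e).$$
These are smooth $n$-folds with canonical bundle $\OO(2e-n-2)=\OO(1)$.

Introduce variables $x',w'$ for the differentials of $x,w$. Let $\RR_t$ be the quotient of $\CC[x,w,x',w']$ by the two equations and their differentials. It is bigraded by the degree $m$ in $(x',w')$ and by the weight $k$, where $x,x'$ have weight $1$ and $w,w'$ have weight $e$.

The spectrum of $\RR_t$ is the union of the tangent bundle of the punctured affine cone, of dimension $2n+2$, and a closed set of dimension at most $n+3\leq 2n$. So the four equations form a regular sequence, and the dimensions of the pieces $(\RR_t)_{m,k}$ do not depend on $t$. Moreover $\RR_t$ is Cohen--Macaulay, so it is the ring of regular functions on that tangent bundle.

Contraction with the Euler field is the derivation $\partial$ given by $\partial x'=x$, $\partial w'=ew$ and $\partial x=\partial w=0$. A homogeneous symmetric form on the punctured cone descends to a twisted form on $X_t$ exactly when $\partial$ kills it. Thus
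$$q_{m,k}(X_t)=\dim\ker\big(\partial:(\RR_t)_{m,k}\To(\RR_t)_{m-1,k}\big).$$
It suffices to show, for $k=m\alpha$ and $m$ large, that this map is surjective for $t\neq0$ and not for $t=0$.

Let $W_{a,c}\subset\CC[x,x']$ be the space of forms of degree $a$ in $x$ and degree $c$ in $x'$. The map $\partial:W_{a-1,c+1}\to W_{a,c}$ is the raising operator of an action of $\mathfrak{sl}_2$, so it is surjective if $a>c$. If $0\leq a\leq c$ it is not surjective, since its source has smaller dimension than its target.

For $t\neq0$, the ring $\RR_t$ is a quotient of $\CC[x,x']$. The piece $(\RR_t)_{m-1,k}$ is a quotient of $W_{k-m+1,\,m-1}$. As $k\geq2m$, the map is surjective.

For $t=0$, the four equations lie in the ideal $(w)+(x)^{e-1}$, which is stable under $\partial$. So $\RR_0$ maps onto $\CC[x,x',w']/(x)^{e-1}$, where $\partial w'=0$. Write $k-m+1=(e-1)b+a$ with $0\leq a\leq e-2$, and put $c=m-1-b$. Since $\alpha<e$, we have $c\geq a$ for large $m$. The summand $(w')^b\,W_{a,c}$ of the quotient ring then has bidegree $(m-1,k)$, and it is not contained in the image of $\partial$. So the map is not surjective.

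The bound on $\beta_n$ follows by combining this family with Theorem \ref{main}(ii) and the product construction above. \fin

\begin{rem}
We do not determine $\beta_n$ for $n\geq3$, and we do not decide whether the number $4$ itself is invariant in dimension $2$. The additive constant $10$ in Theorem \ref{main}(i) is not claimed to be optimal.
\end{rem}

\end{document}
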